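# Differential forms, differential Hopf algebras and bi-invariant connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the ways in which the Cartan–Grassmann algebra of a manifold can be made into a differential Hopf algebra. Over the ring of functions there is none. Over the real numbers, with maps required to preserve parity, the structures are classified by a Lie group law on the manifold together with a bi-invariant torsion-free connection. We show that each of them coacts on the forms of every principal bundle for that group, and we find those which are compatible with the co-differential and with the harmonic operator.

## 1 Introduction

This paper is devoted to the relation between the external differential and the Hopf structures on the algebra $\Lambda$ of differential forms.

A Hopf structure records a law of composition, while the differential carries the geometry. Plebański, Moreno and Turrubiates [1] endowed $\Lambda$ with a Hopf structure over the ring of functions and studied the dual product, the co-multiplication. They left undecided whether one obtains a differential Hopf algebra.

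The basic example of a differential Hopf algebra is the algebra of forms on a Lie group, with the pull-back by the multiplication as coproduct. It has been extended to quantum groups [2]–[4], and its dual form on currents is treated in [5]. There is also a general integration theory for differential graded Lie groups [6], and a version for supergroups is considered in [7]. In [2]–[6] the structure maps preserve the degree, and under that assumption the basic example is the only differential Hopf structure on $\Lambda$. However, the sign rule and the axioms require only that *parity* be preserved. To our knowledge the structures on $\Lambda$ have not been classified in this generality.

Our main result, Theorem 2, is that classification. Besides the group law there is exactly one further invariant, a bi-invariant torsion-free connection, and every value of it occurs. The basic example corresponds to Cartan's connection $\nabla_ab=\frac12[a,b]$. Theorem 1 settles the question left in [1], Theorems 3 and 4 describe coactions, and Theorem 5 treats the metric operators.

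The main tool is Kostant's theory of Lie supergroups [8]. Some related constructions are known. The queer Lie superalgebras [9] underlie one family of our examples. Contractions which anticommute to a central element occur in [10]. Deformations of the sheaf of holomorphic forms by vector-valued forms were studied by Onishchik [11].

## 2 The formalism

### 2.1 Forms and derivations

Manifolds are smooth, Hausdorff and second countable, and $M$ has dimension $n\ge1$. Algebra maps are unital and preserve parity. Brackets of operators are graded commutators, and tensor products obey the sign rule. Over $\mathbf R$ we use the completed tensor product, so that $\Lambda(M)\otimes\Lambda(M')=\Lambda(M\times M')$.

A derivation of $\Lambda$ of degree $-1$ is a contraction $i_\xi$, and there are no non-zero derivations of lower degree. A derivation commuting with $d$ is determined by its values on functions. Those of degree $r$ are the Lie derivatives $\mathcal L_K$ along vector-valued $r$-forms $K$ [12].

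The *gauge group* $\mathcal U(M)$ consists of the automorphisms of $(\Lambda,\wedge,d)$ which change every function only by forms of positive degree. Taking logarithms, its elements are the $\exp\mathcal L_K$, where $K$ has components of degrees $2,4,\dots$

### 2.2 Supergroups

The algebra $\Lambda(M)$ is the algebra of functions on a supermanifold of dimension $n|n$ with reduced manifold $M$. We use the following published results.

**(A)** Morphisms of supermanifolds correspond bijectively to maps of their algebras of global functions [8]. If $X$ has reduced manifold $M$, the reduction $\mathcal O(X)\to C^\infty(M)$ has a section which is an algebra map [13].

**(B)** Lie supergroups form a category equivalent to that of Harish-Chandra pairs $(G,\mathfrak k)$ [8], [14]. Here $\mathfrak k$ is a finite-dimensional Lie superalgebra whose even part is the Lie algebra $\mathfrak g$ of the Lie group $G$. The group acts on $\mathfrak k$ by automorphisms extending $\mathrm{Ad}$, and the derivative of this action is the bracket.

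**(C)** A right action of the supergroup on $X$ is equivalent to a right action of $G$ on $X$ together with an equivariant homomorphism from $\mathfrak k$ to vector fields, which on $\mathfrak g$ is the derivative of that action [14, Prop. 4.3]. A function is invariant precisely when it is fixed by $G$ and annihilated by $\mathfrak k$.

**(D)** A subpair $(H,\mathfrak l)$ with $H$ closed is the stabilizer of a point in a homogeneous supermanifold, which has reduced manifold $H\backslash G$ and dimension $\dim\mathfrak k-\dim\mathfrak l$ [8], [14].

Let $\mathcal G$ be a Lie supergroup with coproduct $\Psi$. Let $Q$ be an odd vector field such that $Q^2=0$ and $\Psi Q=(Q\otimes1+1\otimes Q)\Psi$. These conditions say that $f\mapsto f+\tau Qf$ is an action of $\mathbf R^{0|1}$ by automorphisms. We can therefore form

$$\hat{\mathcal G}=\mathbf R^{0|1}\ltimes\mathcal G .\tag{2.1}$$

It acts on $\mathcal G$ from the right, through left-invariant vector fields and an odd generator $q$ which acts as $Q$. Conversely, a supergroup with a split projection onto $\mathbf R^{0|1}$ has the form (2.1), and this defines $Q$ on the kernel.

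A homomorphism intertwines two such fields exactly when it extends to the groups (2.1) as the identity on $\mathbf R^{0|1}$. Likewise, an action of $\mathcal G$ respects the differentials exactly when it extends to $\hat{\mathcal G}$ with $q$ acting as the differential.

### 2.3 Recognition of the algebra of forms

The next lemma is a global version of a normal form for homological vector fields [15].

**Lemma 1.** *Let $X$ be a supermanifold of dimension $n|n$ with reduced manifold $M$, and let $Q$ be an odd vector field with $Q^2=0$. Suppose that for each $p\in M$ and $v\in T_pM$ there is an odd vector field $I$ with $(IQf)(p)=v(f|_M)$ for all even $f$. Then there is an isomorphism $(\Lambda(M),d)\cong(\mathcal O(X),Q)$ inducing the identity of $M$.*

*Proof.* Take a section $s$ as in (A). In a chart put $y^i=s(x^i)$. By the hypothesis and the inverse function theorem, $(y^i,Qy^i)$ are coordinates on $X$. Hence

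$$f\,dx^{i_1}\wedge\dots\wedge dx^{i_p}\longmapsto s(f)\,Qy^{i_1}\cdots Qy^{i_p}$$

is an isomorphism over the chart. The chain rule $Qs(f)=s(\partial_if)Qy^i$ shows that it does not depend on the chart. Together with $Q^2=0$, it also shows that the map intertwines $d$ and $Q$. ∎

## 3 The Hopf algebra over the functions

In this section only, tensor products are taken over $C^\infty(M)$, as in [1]. The product is $\varphi(\alpha\otimes\beta)=\alpha\wedge\beta$. The coproduct $\Psi_0$ of [1] is the algebra map for which all 1-forms are primitive.

Since $d$ is not linear over the functions, $d\otimes1+1\otimes d$ is not defined, and one has to look for a substitute $D$ on $\Lambda\otimes\Lambda$. Call a derivation $D$ of degree one *admissible* if $D\Psi_0=\Psi_0d$ and both $1\otimes\epsilon$ and $\epsilon\otimes1$ intertwine $D$ with $d$.

**Theorem 1.**

*(a) For no $C^\infty(M)$-linear bialgebra structure $(\Psi,\epsilon)$ on $(\Lambda,\wedge)$ is there a map $D$ with $D\Psi=\Psi d$ and $\varphi D=d\varphi$. For $\Psi_0$ the same is true with the co-differential $\delta$ in place of $d$.*

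*(b) Admissible derivations correspond bijectively to linear connections on $M$. One has $D^2=0$ if and only if the connection is flat and has parallel torsion.*

*Proof.* (a) If $D$ exists, then $\varphi\Psi$ commutes with $d$ and fixes the functions, so $\varphi\Psi(df)=df$. On the other hand, $\epsilon$ preserves parity and is therefore the projection onto $\Lambda^0$. The counit axiom gives $\Psi(df)=df\otimes1+1\otimes df$ up to terms of degree at least three. The 1-form part of $\varphi\Psi(df)$ is thus $2\,df$, a contradiction. Finally, $\varphi\Psi_0$ equals $2^p$ on $\Lambda^p$, so it does not commute with $\delta$.

(b) By Cartan's formula, derivations of degree one of $\Lambda\otimes\Lambda$ correspond to skew brackets on $TM\oplus TM$ obeying the Leibniz rule for some anchor. The equation $D^2=0$ is the Jacobi identity [15].

Admissibility says that the anchor is $(X,Y)\mapsto X+Y$, and that this map and the two inclusions of $TM$ preserve brackets. Only the mixed bracket remains free:

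$$[(X,0),(0,Y)]=(-\nabla'_YX,\nabla_XY),\qquad \nabla_XY-\nabla'_YX=[X,Y].\tag{3.1}$$

The Leibniz rule says that $\nabla$ and $\nabla'$ are connections, and $\nabla$ determines $\nabla'$.

The two components of a Jacobiator add up to zero, because the anchor preserves brackets. For $(X,0),(Y,0),(0,Z)$ the second component is the curvature $R(X,Y)Z$ of $\nabla$. Exchanging the summands gives the curvature $R'$ of $\nabla'$. Thus $D^2=0$ means $R=R'=0$, which is the condition for a matched pair [16].

If $R=0$, take a local parallel frame $E_a$. Then $\nabla'_{E_a}=[E_a,\cdot\,]$, and the Jacobi identity for vector fields gives

$$R'(E_a,E_b)E_c=-\nabla_{E_c}[E_a,E_b]=(\nabla_{E_c}T)(E_a,E_b),$$

where $T$ is the torsion of $\nabla$. ∎

So the coproduct alone is compatible with a differential exactly when the structure equations of the connection reduce locally to

$$de^a=\tfrac12T^a{}_{bc}\,e^b\wedge e^c,\qquad T^a{}_{bc}\ \text{constant}.\tag{3.2}$$

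These are the equations of a Lie group. To obtain full compatibility we must change the ring of scalars.

## 4 Differential Hopf algebras over the real numbers

A *differential Hopf structure* on $\Lambda(M)$ consists of algebra maps

$$\Psi:\Lambda(M)\to\Lambda(M\times M),\qquad\epsilon:\Lambda(M)\to\mathbf R$$

and an antipode, satisfying the Hopf axioms and $\Psi d=d\Psi$. Morphisms are algebra maps which respect $\Psi$ and $d$.

By (A), such a structure is a Lie supergroup $\mathcal G$ on which $Q=d$ satisfies the conditions of Section 2.2. Its reduction is a Lie group law $m$ on $M$. We call this group $G$; its unit is $e$ and its Lie algebra is $\mathfrak g=T_eM$.

Let $(\Psi f)_2$ be the 2-form part of $\Psi f$ at $(e,e)$. We define a symmetric bilinear map $B:\mathfrak g\times\mathfrak g\to\mathfrak g$ by

$$df_e(B(a,b))=-(\Psi f)_2\big((a,0),(0,b)\big)-(\Psi f)_2\big((b,0),(0,a)\big).\tag{4.1}$$

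It is shown below that the right side depends only on $df_e$.

**Theorem 2.**

*(a) The map $B$ is $\mathrm{Ad}(G)$-equivariant. Equivalently, the formula*

$$\nabla_ab=\tfrac12\big([a,b]+B(a,b)\big)\tag{4.2}$$

*on left-invariant fields defines a bi-invariant torsion-free connection.*

*(b) Every Lie group law on $M$, with every such connection, arises from a differential Hopf structure.*

*(c) Let two structures have invariants $(G,B)$ and $(G',B')$. Reduction is a bijection from the morphisms $\Lambda(G')\to\Lambda(G)$ onto the Lie group homomorphisms $u:G\to G'$ such that*

$$u_*B(a,b)=B'(u_*a,u_*b).\tag{4.3}$$

*In particular, $\mathcal U(M)$ acts freely on the set of differential Hopf structures, and its orbits correspond bijectively to the pairs $(m,\nabla)$.*

*(d) The only structure with group law $m$ which preserves the degree is $m^*$, and it has $B=0$. A structure with $B\neq0$ is not isomorphic to any degree-preserving Hopf structure, even if $d$ is disregarded.*

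### 4.1 The invariants

For a form $\alpha=\alpha_0+\alpha_1+\dots$ and $a\in\mathfrak g$, put $\lambda_a\alpha=(d\alpha_0)_e(a)$ and $\iota_a\alpha=(\alpha_1)_e(a)$. These are all the even and the odd tangent vectors of $\mathcal G$ at $e$. The corresponding left-invariant derivations are

$$L_a=(1\otimes\lambda_a)\Psi,\qquad I_a=(1\otimes\iota_a)\Psi .$$

The derivations $[d,I_a]$ and $[d,L_a]$ are left-invariant, and so are determined by their values at $e$. From $\iota_ad=\lambda_a$, $\lambda_ad=0$ and $\epsilon d=0$ we obtain $[d,I_a]=L_a$ and $[d,L_a]=0$.

Evaluation at any $g\in G$ annihilates exact forms. Hence $G$ commutes with $\mathbf R^{0|1}$ in $\hat{\mathcal G}$, and $\mathrm{Ad}_gq=q$. The bijection $I_a\mapsto[q,I_a]=L_a$ is therefore equivariant, which means $\mathrm{Ad}_gI_a=I_{\mathrm{Ad}_ga}$.

The bracket of two odd elements is even, symmetric and equivariant. Thus the Lie superalgebra of $\hat{\mathcal G}$ has the relations

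$$\begin{aligned}
&[L_a,L_b]=L_{[a,b]},&&[L_a,I_b]=I_{[a,b]},&&[I_a,I_b]=L_{B(a,b)},\\
&[q,I_a]=L_a,&&[q,L_a]=0,&&[q,q]=0,
\end{aligned}\tag{4.4}$$

for some symmetric equivariant $B$. By the sign rule,

$$\epsilon I_aI_bf=-(\Psi f)_2\big((a,0),(0,b)\big),$$

so this $B$ is the one in (4.1).

Bi-invariant connections are the equivariant bilinear maps $\mathfrak g\times\mathfrak g\to\mathfrak g$. The torsion-free ones are those with skew part $\frac12[a,b]$. This proves (a).

Notice that $I_a$ can be characterized without reference to the degree: it is the unique odd left-invariant derivation with $[d,I_a]=L_a$.

### 4.2 Existence

Let $B$ be symmetric and equivariant. Define a bracket by (4.4) on the space $\mathfrak e$ spanned by the $L_a$, the $I_a$ and $q$. Let $G$ act by $\mathrm{Ad}$ on the first two families and trivially on $q$.

The bracket is equivariant, so the Jacobi identity holds whenever one argument is even. By polarization it remains to check $[[y,y],y]=0$ for $y=I_a+tq$. We have

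$$[y,y]=L_{B(a,a)+2ta},\qquad[[y,y],y]=I_{[B(a,a),a]}.$$

Equivariance gives $[b,B(a,a)]=2B([b,a],a)$. Setting $b=a$ yields

$$[a,B(a,a)]=0.\tag{4.5}$$

Thus no further condition on $B$ arises, and $(G,\mathfrak e)$ is a Harish-Chandra pair.

This pair has a split projection onto $(1,\mathbf Rq)$. By (B) it defines a supergroup of the form (2.1), where $\mathcal G$ has dimension $n|n$. The field $Q$ vanishes at $e$ and commutes with right translations by $G$, so it vanishes at every $g\in G$. For even $f$ it follows that

$$(I_aQf)(g)=([Q,I_a]f)(g)=(L_af)(g).\tag{4.6}$$

The left-invariant fields span $T_gG$, so Lemma 1 identifies $(\mathcal O(\mathcal G),Q)$ with $(\Lambda(G),d)$. The transported Hopf structure has invariants $(G,B)$, by the last remark of Section 4.1. This proves (b).

### 4.3 Morphisms and uniqueness

By Section 2.2 and (B), a morphism is the same as a morphism of pairs $(u,F):(G,\mathfrak e)\to(G',\mathfrak e')$ which fixes $q$ and respects the projections onto $\mathbf Rq$.

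We have $FL_a=L'_{u_*a}$. The element $FI_a$ is some $I'_b$, and bracketing with $q$ shows that $b=u_*a$. Hence $u$ determines $F$. Conversely, these formulas define an equivariant linear map, which preserves (4.4) exactly when (4.3) holds.

Taking $u=\mathrm{id}$, two structures are related by an element of $\mathcal U(M)$ exactly when they have the same invariants, and that element is unique. This proves (c).

If a coproduct preserves the degree, then the $I_a$ have degree $-1$. Their brackets are derivations of degree $-2$ and vanish. This argument does not involve $d$, and the vanishing of the odd brackets is invariant under Hopf isomorphisms. If the coproduct also commutes with $d$, it agrees with $m^*$ on functions and hence on all forms. This proves (d). ∎

The completion of the tensor product cannot be avoided. Without it, the translates of every smooth function on $G$ would span a finite-dimensional space. Every smooth function would then be analytic.

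### 4.4 Examples

**Associative algebras.** Let $G$ be the group of units of a finite-dimensional real unital algebra, and let $x$ be its algebra-valued coordinate. For $\lambda\in\mathbf R$ put

$$\Psi x=x_1x_2-\lambda\,dx_1\wedge dx_2,\qquad\Psi\,dx=d(x_1x_2).\tag{4.7}$$

This is coassociative because the Fedosov product $x\circ y=xy-\lambda\,dx\,dy$ of even forms is associative [17]. The antipode is the inverse for that product.

Formula (4.1) gives $B(a,b)=\lambda(ab+ba)$. For $\lambda=1$ the connection is the flat one, $\nabla_ab=ab$. For matrices and $\lambda\ne0$ one obtains the queer supergroup.

**Compact simple groups.** Laquer [18] showed that for a compact connected simple group a symmetric equivariant $B$ vanishes, except when $\mathfrak g=\mathfrak{su}(k)$ with $k\geq3$. In that case it is a real multiple of

$$i(ab+ba)-\tfrac{2i}{k}\,\mathrm{tr}(ab)\,1.\tag{4.8}$$

Inner automorphisms fix (4.8), and complex conjugation reverses its sign. The structures with group $SU(k)$, $k\ge3$, therefore form a half-line of isomorphism classes. Outside this type, each compact connected simple group has a single class.

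**The Einstein static universe.** A Lie group diffeomorphic to $\mathbf R\times S^3$ has maximal compact subgroup $SU(2)$, and so is $\mathbf R\times SU(2)$. Let $t$ span the centre of its Lie algebra and let $x,y\in\mathfrak{su}(2)$. The equivariant maps are

$$B(t,t)=\alpha t,\qquad B(t,x)=\beta x,\qquad B(x,y)=\gamma\langle x,y\rangle t .$$

The automorphisms are the inner ones combined with $t\mapsto ct$. All differential Hopf structures on this space-time are thus classified by $(\alpha,\beta,\gamma)\in\mathbf R^3$, modulo $(\alpha,\beta,\gamma)\sim(\alpha/c,\beta/c,c\gamma)$ for $c\neq0$.

### 4.5 The co-multiplication

Let $M$ be oriented and pseudo-Riemannian. The co-multiplication and the co-differential of [1] satisfy, for $\alpha\in\Lambda^p$ and $\beta\in\Lambda^r$,

$$*(\alpha\wedge\beta)=(-1)^{pr}\,{*\alpha}\overset{*}{\wedge}{*\beta},\qquad *d\alpha=(-1)^{p+1}\delta{*\alpha}.$$

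It follows that $\alpha\mapsto(-1)^{p(p+1)/2}{*\alpha}$ is an isomorphism from $(\Lambda,\wedge,d)$ onto $(\Lambda,\overset{*}{\wedge},\delta)$, the latter being graded by co-degree. Theorem 2 therefore also classifies the differential Hopf structures for $\overset{*}{\wedge}$ and $\delta$.

The star operation itself supplies an invariant. On $\mathfrak{so}(2,4)=\Lambda^2\mathbf R^{2,4}$, the conformal algebra of Minkowski space, one may take $B(a,b)=*(a\wedge b)\neq0$.

## 5 Coactions

Fix a structure with invariants $(G,B)$. A *differential coaction* on $\Lambda(P)$ is an algebra map $\Phi:\Lambda(P)\to\Lambda(P\times G)$ which commutes with $d$ and satisfies the comodule axioms. It reduces to a right action of $G$ on $P$, whose fundamental fields we denote by $\xi_a$.

By (C), a differential coaction gives derivations $L_a$ and $I_a$ of $\Lambda(P)$ satisfying (4.4) with $q=d$. The relation $[d,I_a]=L_a$ shows that the part of $I_a$ of degree $-1$ is $i_a:=i_{\xi_a}$. The part of degree one acts on functions as $f\mapsto df\circ J_a$, for an endomorphism field $J_a$. Taking the 0-form part of $[I_a,I_b]f=L_{B(a,b)}f$, we get

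$$\xi_{B(a,b)}=J_a\xi_b+J_b\xi_a.\tag{5.1}$$

### 5.1 Homogeneous spaces

**Theorem 3.** *Let $H\subset G$ be a closed subgroup with Lie algebra $\mathfrak h$. The action on $H\backslash G$ is the reduction of a differential coaction if and only if $B(\mathfrak h,\mathfrak h)\subset\mathfrak h$, that is, if and only if $H$ is totally geodesic for (4.2).*

*Proof.* Necessity follows by evaluating (5.1) at the base point, where $\xi_a$ vanishes exactly for $a\in\mathfrak h$.

Conversely, $q$ and the $L_a,I_a$ with $a\in\mathfrak h$ span a subalgebra, which forms a subpair with $H$. By (D) we obtain a homogeneous supermanifold of $\hat{\mathcal G}$. Its even and odd dimensions both equal $\dim H\backslash G$.

The field $Q$ by which $q$ acts has square zero. It vanishes at the base point and commutes with $G$, so it vanishes at all points of $H\backslash G$. Thus (4.6) holds again, and Lemma 1 identifies the functions on this supermanifold with $\Lambda(H\backslash G)$. ∎

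For instance, formula (4.8) with $k=4$ also defines an invariant on $\mathfrak{su}(2,2)$. It preserves the stabilizer of a totally null plane in $\mathbf C^{2,2}$. Hence the forms on compactified Minkowski space carry a coaction of each of these conformal Hopf algebras.

### 5.2 Principal bundles

Let $\pi:P\to N$ be a principal $G$-bundle. By a *lift* we mean a differential coaction for which each $g\in G$ acts by the ordinary pull-back and the forms in $\pi^*\Lambda(N)$ are invariant.

**Theorem 4.** *For every $B$, every principal $G$-bundle has a lift. It is unique up to a $G$-equivariant element of $\mathcal U(P)$ fixing $\pi^*\Lambda(N)$. Its invariant forms are exactly $\pi^*\Lambda(N)$.*

*Proof.* Write $\mathcal L_a$ for the Lie derivative along $\xi_a$. By (C), a lift is a linear equivariant family of odd derivations $I_a$ which annihilate $\pi^*\Lambda(N)$ and satisfy

$$[d,I_a]=\mathcal L_a,\qquad E_a:=[I_a,I_a]-\mathcal L_{B(a,a)}=0.\tag{5.2}$$

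Consider the derivations of $\Lambda(P)$ of degree $r$ which commute with $d$ and annihilate $\pi^*\Lambda(N)$. Let $\mathfrak d^k_r$ be the space of equivariant homogeneous polynomial maps $a\mapsto X_a$, of degree $k$, from $\mathfrak g$ to these derivations. The first equation of (5.2) says that

$$I_a=i_a+D_a,\qquad D\in\mathfrak d^1_1\oplus\mathfrak d^1_3\oplus\cdots .$$

For any such $D$, the error $E$ lies in $\mathfrak d^2_0\oplus\mathfrak d^2_2\oplus\cdots$.

Put $(\kappa X)_a=[i_a,X_a]$. Equivariance gives $[\mathcal L_a,X_a]=0$, so $(\kappa X)_a$ commutes with $d$. Thus $\kappa$ maps $\mathfrak d^k_r$ to $\mathfrak d^{k+1}_{r-1}$.

We first show that $\kappa$ is exact for $k\ge1$. By Section 2.1, $X_a=\mathcal L_{K(a)}$ for an $r$-form $K(a)$ with vertical values. The vertical bundle is trivial, so we regard $K(a)$ as $\mathfrak g$-valued. Evaluating on functions shows that $\kappa$ sends $K(a)$ to $i_aK(a)$, and in particular $\kappa^2=0$.

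Choose a connection form $\omega$ and use the familiar homotopy of the Cartan model [19], $h=\sum_c\omega^c\wedge\partial/\partial a^c$. It preserves equivariance, and

$$\kappa h+h\kappa=k+v,\qquad v=\sum_c\omega^c\wedge i_c.\tag{5.3}$$

The operator $v$ counts the vertical degree, so $k+v$ is invertible for $k\geq1$. By (5.3) it commutes with $\kappa$. Consequently

$$X\in\mathfrak d^k_r,\quad k\ge1,\quad\kappa X=0\quad\Longrightarrow\quad X=\kappa\,h\,(k+v)^{-1}X.\tag{5.4}$$

*Existence.* For any $D$, the Jacobi identity, equivariance and (4.5) give the Bianchi identity

$$[I_a,E_a]=I_{[B(a,a),a]}=0.$$

Hence the lowest component $E_{2j}$ of the error satisfies $\kappa E_{2j}=0$. By (5.4), $E_{2j}=\kappa X$ with $X\in\mathfrak d^1_{2j+1}$.

Replacing $D$ by $D-\frac12X$ removes $E_{2j}$, and otherwise changes $E$ only in degrees at least $2j+2$. Starting from $D=0$, we reach $E=0$ in finitely many steps, since the degrees are bounded by $\dim P$.

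*Uniqueness.* Suppose that two solutions $I$ and $I'$ first differ in degree $r$, by $X\in\mathfrak d^1_r$. Comparing (5.2) in degree $r-1$ gives $\kappa X=0$. So $X=\kappa Y$ with $Y\in\mathfrak d^0_{r+1}$.

The automorphism $e^Y$ is equivariant, belongs to $\mathcal U(P)$ and fixes $\pi^*\Lambda(N)$. Moreover

$$e^{-Y}I_ae^Y=I_a+X_a+\text{terms of degree at least }r+2 .$$

Finitely many such conjugations turn $I$ into $I'$.

*Invariants.* If $\alpha$ is $G$-invariant and all $I_a\alpha$ vanish, then its lowest component is invariant and annihilated by all $i_a$. That component is therefore basic. We subtract it and repeat. ∎

With (4.7), this gives a non-standard Cartan calculus on the bundle of linear frames of *every* manifold, in which

$$[I_a,I_b]=\lambda\,\mathcal L_{ab+ba}.$$

The orthonormal frames of a four-dimensional space-time behave differently. The complexified adjoint representation of the Lorentz algebra is $(3,1)\oplus(1,3)$. Its symmetric square is $(5,1)\oplus(1,5)\oplus(3,3)\oplus2(1,1)$, so $B=0$. By Theorems 2 and 4, the ordinary Cartan calculus on that bundle is the only lift, up to gauge.

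## 6 The harmonic operator

Let $M$ be connected and have a pseudo-Riemannian metric $g$, and put $\Delta=d\delta+\delta d$. We call a structure *compatible* with an operator $A$ if $A$ is a comodule map, that is, $\Psi A=(A\otimes1)\Psi$. Compatibility with $\delta$ implies compatibility with $\Delta$, because $[d\otimes1+1\otimes d,\ \delta\otimes1]=\Delta\otimes1$.

**Theorem 5.** *A pair $(G,B)$ on $M$ is realized by a structure compatible with $\Delta$ if and only if $G$ is abelian and $g$ is translation invariant. It is realized by a structure compatible with $\delta$ if and only if, in addition,*

$$g(B(a,a),a)=0\qquad\text{for all }a\in\mathfrak g.\tag{6.1}$$

*Proof.* We regard $\Psi$ as a coaction on $P=G$, so that the $\xi_a$ are the left-invariant fields.

Applying $1\otimes\iota_a$ to the condition for $\Delta$ gives $[\Delta,I_a]=0$. Its part of degree $-1$ is $[\Delta,i_a]=0$. If a 1-form $\alpha$ vanishes at a point $p$, the Weitzenböck formula gives, at $p$,

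$$[\Delta,i_a]\alpha=-2g^{\mu\nu}\,\alpha_{\rho;\mu}\,(\xi_a)^\rho{}_{;\nu}.$$

The values $\alpha_{\rho;\mu}(p)$ are arbitrary, so every $\xi_a$ is parallel for the Levi-Civita connection. These fields therefore commute and have constant scalar products. This is the first condition.

Compatibility with $\delta$ gives $[\delta,I_a]=0$. Its part of degree zero, applied to a function, is $\delta(df\circ J_a)=0$. The second-order terms of this equation show that $J_a$ is skew with respect to $g$. Then (5.1) gives $g(B(a,a),a)=2g(J_aa,a)=0$.

Conversely, let $G$ be a quotient of $\mathbf R^n$ by a discrete subgroup, with constant $g_{ij}$. For any bilinear map $C$ define

$$\Psi x^k=x_1^k+x_2^k-C^k_{ij}\,dx_1^i\wedge dx_2^j,\qquad\Psi\,dx^k=dx_1^k+dx_2^k.\tag{6.2}$$

Bilinearity gives coassociativity, and the antipode is $x\mapsto-x-C(dx,dx)$. By (4.1), $B(a,b)=C(a,b)+C(b,a)$.

Since $\Psi\partial_k=(\partial_k\otimes1)\Psi$, the structure is compatible with $\Delta=-g^{kl}\partial_k\partial_l$. The choice $C=B/2$ realizes any $B$.

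Let $i_l$ denote contraction with $\partial_l$. On the generators one checks that

$$(i_l\otimes1)\Psi=\Psi i_l-C^k_{lj}\,dx_2^j\wedge\Psi\partial_k .$$

As $\delta=-g^{lr}i_l\partial_r$, we obtain

$$(\delta\otimes1)\Psi-\Psi\delta=g^{lr}C^k_{lj}\,dx_2^j\wedge\Psi\,\partial_k\partial_r .$$

This vanishes if $g(C(a,b),c)$ is skew in $a$ and $c$. Given $B$ satisfying (6.1), choose

$$g(C(a,b),c)=\tfrac13\big[g(B(a,b),c)-g(B(c,b),a)\big].$$

This has the required skewness. By polarization of (6.1), the cyclic sum of $g(B(a,b),c)$ vanishes, and hence $C(a,b)+C(b,a)=B(a,b)$. ∎

On Minkowski space with its translation group, the gauge classes of structures form a vector space of dimension 40. Each class contains a structure compatible with $\Delta$. The classes containing one compatible with $\delta$ form a subspace of dimension 20.

## 7 Conclusions

The Hopf algebra of [1] is never a differential Hopf algebra. Its coproduct alone admits a differential in the sense of Section 3 exactly when the manifold carries a flat connection with parallel torsion.

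Over the real numbers, the differential Hopf algebras of forms are equivalent, as a category and with arrows reversed, to the Lie groups with a bi-invariant torsion-free connection. The connection decides on which homogeneous spaces the Hopf algebra coacts, while on principal bundles there is no obstruction. In general relativity, the Cartan calculus of the Lorentz group is rigid, but those of the linear and conformal groups are not. Compatibility with the harmonic operator forces the metric to be flat.

We have kept the product of forms undeformed throughout. Non-commutative products and general Hopf algebroids are not covered by the classification.
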